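\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tN}{\mathrm{N}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\BAD}{\mathrm{BAD}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

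\title[Winning sets and self-conformal fractals]{A direct approach to the
intersections of winning sets with self-conformal fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of Huang, Li,
Wang and Yuan: a hyperplane absolute winning set meets every irreducible
self-conformal set $K$ in a set of dimension $\dimH K$, however the pieces of
$K$ overlap. The game is played on $K$ itself, so that separated subsystems,
absolutely decaying measures and Schmidt's game are not needed. We also reprove
their second main result, that twisted non-recurrent sets of non-autonomous
piecewise expanding systems are hyperplane absolute winning. One strategy
handles both finite and full branches, and it allows equicontinuous targets.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
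Diophantine approximation on fractals goes back to Mahler \cite{Mahler}, who
asked in 1984 how well the points of Cantor's set can be approximated by
rationals. One branch of the subject asks whether the set $\BAD_d$ of badly
approximable vectors has full Hausdorff dimension inside a given fractal
$K\subseteq\R^d$. This is so if $K$ is the support of an absolutely decaying,
Ahlfors regular measure \cite{KW,KTV}. Urba\'nski \cite{Urb} found such a measure
on every irreducible self-conformal set with the open set condition. Infinite
conformal systems are treated by Das, Fishman, Simmons and Urba\'nski
\cite{DFSU}, and random subsets of self-similar sets by Dayan \cite{Dayan}.

Recently, Huang, Li, Wang and Yuan \cite{HLWY} removed the open set condition.
Their proof, which is also the one reported in the survey \cite{HHL}, is a
reduction to the separated case. They approximate $K$ by attractors of strongly
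separated subsystems, show that these are eventually irreducible, and then apply
the earlier theory to them. This leads to the following question.

\begin{question}\label{q}
Can one work on $K$ directly, without the theory of the separated case?
\end{question}

\noindent We show that one can. Apart from elementary facts, the only outside
input is the classical description of conformal maps.

\subsection{Intersections with fractals: playing on the fractal itself}
We write $\|x\|$ for the maximum norm and $|x|$ for the Euclidean norm on $\R^d$.
The closed ball $B(x,r)$, the distance $\dist$, the diameter $|E|$ and the open
neighbourhood $(E)_r$ all refer to the maximum norm.

Let $L\subseteq\R^d$ be closed and let $0<\gamma<1/3$. In the
\emph{$\gamma$-hyperplane absolute game on $L$} of \cite{BFKRW}, Bob chooses
closed balls $B_1,B_2,\dots$ with centres in $L$, the first one freely. Alice
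answers $B_i$ with a slab $A_i=(H_i)_{\epsilon_i}$, where $H_i$ is an affine
hyperplane and $0<\epsilon_i\le\gamma|B_i|/2$. Bob's next ball must satisfy
\[
  B_{i+1}\subseteq B_i\setminus A_i,\qquad |B_{i+1}|\ge\gamma|B_i|,
\]
and he loses if there is no such ball. A set $S$ is \emph{hyperplane absolute
winning on $L$} if, for every sufficiently small $\gamma$, Alice has a strategy
under which $S\cap\bigcap_iB_i\ne\emptyset$ in every infinite play.

Our main purpose is to prove the following result. Irreducible self-conformal
sets are defined in Section~\ref{sec:conf}.

\begin{theorem}[{\cite[Theorem 1.1]{HLWY}}]\label{thm:dim}
Suppose that $S$ is hyperplane absolute winning on a closed set
$L\subseteq\R^d$. Then every irreducible self-conformal set $K\subseteq L$
satisfies
\[
  \dimH (S\cap K)=\dimH K.
\]
\end{theorem}

\begin{remark}
We compare the proof with earlier work.
\begin{itemize}
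\item[(i)] The proof in \cite{HLWY} combines Falconer's separated subsystems
\cite{Fal} with a blow-up argument for their irreducibility. It then quotes the
Ahlfors regularity and absolute decay of their Hausdorff measures, three results
of \cite{BFKRW} (decay implies diffuseness, winning passes to diffuse subsets,
and it implies winning in Schmidt's game), and the dimension bound of
\cite{DFSU2}. Of these steps we keep only a blow-up. Applied to $K$ itself, it
shows that Bob can always step away from Alice's slab. There he finds a copy of
the whole of $K$, which offers him enough moves. The assumption in \cite{HLWY}
that $L$ is hyperplane diffuse is not used.
\medskip
\item[(ii)] The individual tools are known. Blow-ups of this kind occur in
\cite{DFSU,HLWY}, and diffuseness is characterized by blow-ups in
\cite[Lemma 4.4]{BFKRW}. Counting separated points inside small copies of $K$ is
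the idea behind \cite{Fal}, and behind Fraser's theorem on the lower dimension of
quasi-self-similar sets \cite[Section 2.2]{Fraser}. Bounding dimension by a tree
of Bob's moves is due to Schmidt \cite{Schmidt}.
\end{itemize}
\end{remark}

\subsection{Twisted non-recurrent sets}
The second main result of \cite{HLWY} supplies winning sets of dynamical origin.
We treat its most general, non-autonomous form. For sequences $\cT=\{T_n\}$ and
$\cG=\{g_n\}$ of self-maps of $[0,1]^d$, put
\[
  \tN(\cT,\cG):=\Big\{x\in[0,1]^d:\
  \liminf_{n\to\infty}\|T_n\circ\dots\circ T_1(x)-g_n(x)\|>0\Big\}.
\]
Let $\tau_1,\tau_2,\dots$ be self-maps of $[0,1]$, each given with a family
$\cP_n$ of disjoint open subintervals, its \emph{branches}. Write
$F_{m,n}:=\tau_n\circ\dots\circ\tau_{m+1}$, with $F_{m,m}$ the identity, and
$F_n:=F_{0,n}$. For $n>m\ge0$, an \emph{$(m,n)$-cylinder} is a non-empty set of
the form $\bigcap_{j=m}^{n-1}F_{m,j}^{-1}(I_{j+1})$ with $I_{j+1}\in\cP_{j+1}$.

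\begin{definition}\label{def:exp}
The sequence $\{\tau_n\}$ is \emph{uniformly piecewise $C^{1+\kappa}$ expanding}
if there are $C>0$, $\eta>1$ and $N_0\in\N$ such that
\begin{itemize}
\item[(i)] on each of its branches, $\tau_n$ is $C^1$, $|\tau_n'|\ge1$ and
$|\tau_n'(u)-\tau_n'(v)|\le C|u-v|^\kappa$;
\item[(ii)] $|F_{m,m+N_0}'|>\eta$ on every $(m,m+N_0)$-cylinder;
\item[(iii)] the branches of each $\tau_n$ cover all but countably many points
of $[0,1]$.
\end{itemize}
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorems 1.2--1.4]{HLWY}}]\label{thm:win}
Let the first coordinate of $T_n(x)$ be $\tau_n(x_1)$, where $\{\tau_n\}$ is
uniformly piecewise $C^{1+\kappa}$ expanding and one of the following holds:
\begin{itemize}
\item[(A)] there are only finitely many distinct pairs $(\tau_n,\cP_n)$, and each
$\cP_n$ is finite;
\item[(B)] every $\tau_n$ maps each of its branches onto $(0,1)$.
\end{itemize}
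If $\cG$ is equicontinuous, then $\tN(\cT,\cG)$ is hyperplane absolute winning on
$[0,1]^d$.
\end{theorem}

\begin{remark}
We comment on the proof and on the hypotheses.
\begin{itemize}
\item[(i)] In \cite{HLWY} the maps $g_n$ are uniformly Lipschitz, and (A) and (B)
require two different inductions. Here both cases follow from one counting
statement, Claim~\ref{claim}. Avoiding $M$ targets in about $\log M$ turns is a
device found in \cite{BBFKW} and used in \cite{HLWY,LSZ}. Evaluating $g_n$ at the
centre of Bob's ball appears in the work of Lambert, Simmons and Zheng
\cite{LSZ}, who treat equicontinuous targets for $\beta$-transformations and the
Gauss map. Ji \cite{Ji} uses a related count of nested intervals, for fixed
targets and in the potential game.
\medskip
\item[(ii)] In place of Definition~\ref{def:exp}\,(iii), the paper \cite{HLWY}
asks that the union of the branches be dense. Under (A) this is the same
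condition. Under (B), the proof in \cite[Section 5.2]{HLWY} tacitly uses (iii),
and the statement is false without it. Indeed, let $T$ send each gap of the
middle-third Cantor set affinely onto $(0,1)$, as in \cite{Farm}, and let $T=0$
on the Cantor set. With $T_n=T$ and $g_n\equiv0$, the set $\tN(\cT,\cG)$ misses
the Cantor set. By Theorem~\ref{thm:dim} it is not hyperplane absolute winning.
\end{itemize}
\end{remark}

Together, the two theorems give the dimension formula that motivates
\cite{HLWY}.

\begin{corollary}
For $\cT$ and $\cG$ as in Theorem~\ref{thm:win} and every irreducible
self-conformal set $K\subseteq[0,1]^d$, we have
$\dimH(\tN(\cT,\cG)\cap K)=\dimH K$.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:conf} contains two standard facts on conformal maps, with
proofs, and Section~\ref{sec:dim} proves Theorem~\ref{thm:dim}.
Section~\ref{sec:exp} records what we need about expanding maps, and
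Section~\ref{sec:win} proves Theorem~\ref{thm:win}. The two proofs are
independent.

\section{Basic facts on self-conformal sets}\label{sec:conf}

A $C^1$ map $f$ from an open subset of $\R^d$ to $\R^d$ is \emph{conformal} if
each $f'(x)$ is an orthogonal matrix times a positive number. We denote this
number by $\|f'(x)\|$.

\begin{definition}
Let $\Omega\subseteq\R^d$ be bounded, open and connected. Let
$\varphi_1,\dots,\varphi_m:\Omega\to\R^d$ be conformal contractions for the
Euclidean metric, such that each function $\|\varphi_i'(\cdot)\|$ is
$\kappa$-H\"older and bounded away from zero. A non-empty compact set
$K\subseteq\Omega$ with $K=\bigcup_i\varphi_i(K)$ is called
\emph{self-conformal}. It is \emph{irreducible} if no real-analytic submanifold
of dimension $d-1$, connected or not, contains it.
\end{definition}

We use the classical description of conformal maps on a ball. For $d=2$ they are
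holomorphic or antiholomorphic. For $d\ge3$ they are restrictions of M\"obius
transformations; this is Liouville's theorem, proved for $C^1$ maps in
\cite{Hartman}. In particular, conformal maps are real-analytic when $d\ge2$.

\begin{lemma}\label{lem:limit}
If $d\ge2$, a locally injective uniform limit of conformal maps is conformal.
\end{lemma}

\begin{proof}
Work on a ball where the limit $f$ is injective. If $d=2$, then $f$ or $\bar f$
is holomorphic and injective, so its derivative has no zero. If $d\ge3$, then $f$
preserves the cross-ratios $|x-y|\,|z-w|/(|x-z|\,|y-w|)$, because M\"obius maps
do. After composing $f$ with inversions centred at a point and at its image, we
get a map that multiplies all distances by one constant. This map is a
similarity, so $f$ is M\"obius.
\end{proof}

The next lemma is the usual bounded distortion estimate. It says that every ball
centred on $K$ contains a copy of $K$ of comparable size.

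\begin{lemma}\label{lem:copy}
Let $K$ be self-conformal. There are a bounded open set $U\supseteq K$ and $c>0$
with the following property. For all $x\in K$ and $0<r\le1$, there is an
$r$-Lipschitz conformal map $\psi:U\to B(x,r)$ such that $\psi(K)\subseteq K$ and
\begin{equation}\label{eq:copy}
  \|\psi(y)-\psi(z)\|\ge cr\|y-z\|\qquad
  \text{whenever } y,z\in U,\ \|y-z\|\le c.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a small Euclidean neighbourhood of $K$, so that
$\overline U\subseteq\Omega$ and $\varphi_i(U)\subseteq U$. We may assume
$\kappa\le1$. The matrices $\varphi_i'$ are $\kappa$-H\"older near $\overline U$,
by hypothesis if $d=1$ and by analyticity if $d\ge2$. Taylor's formula at $y$ and
the H\"older continuity of $\log\|\varphi_i'\|$ give $C,\epsilon>0$ such that
\begin{equation}\label{eq:step}
  e^{-C\Delta^\kappa}\|\varphi_i'(p)\|\,|y-z|\le|\varphi_i(y)-\varphi_i(z)|
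  \le e^{C\Delta^\kappa}\|\varphi_i'(p)\|\,|y-z|
\end{equation}
for $p,y,z\in U$ with $|y-z|\le\epsilon$, where $\Delta:=|y-p|+|z-p|$. After
enlarging $C$, the upper bound also holds for $|y-z|>\epsilon$, since then
$\Delta>\epsilon$.

Starting from $p_0=x$, choose $p_j\in K$ and $i_j$ with
$p_{j-1}=\varphi_{i_j}(p_j)$. Put
\[
  \psi_n:=\varphi_{i_1}\circ\dots\circ\varphi_{i_n},\qquad
  r_n:=\prod_{j=1}^n\|\varphi_{i_j}'(p_j)\|.
\]
Apply \eqref{eq:step} to the triple $(p_n,y,z)$ and to its successive images.
The values of $\Delta$ decrease geometrically, so there is $C_1>1$, independent
of $x$ and $n$, with
\[
  C_1^{-1}r_n\|y-z\|\le\|\psi_n(y)-\psi_n(z)\|\le C_1r_n\|y-z\|.
\]
The upper bound holds for all $y,z\in U$, and the lower bound when
$|y-z|\le\epsilon$. Take $\psi=\psi_n$ for the first $n$ with
$C_1(1+|U|)r_n\le r$. Then $\psi$ is $r$-Lipschitz, and $\psi(U)\subseteq B(x,r)$
because $\psi(p_n)=x$. Since $r_0=1$ and the ratios $r_j/r_{j-1}$ are bounded
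away from zero, so is $r_n/r$. This gives \eqref{eq:copy}.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

We first observe that $K$ itself is hyperplane diffuse.

\begin{proposition}\label{prop:diffuse}
Let $K$ be an irreducible self-conformal set. There is $a\in(0,1]$ such that, for
all $x\in K$, $0<r\le1$ and affine hyperplanes $H$, some $y\in K\cap B(x,r)$ has
$\dist(y,H)\ge ar$.
\end{proposition}

\begin{proof}
Otherwise there are $x_n\in K$, $r_n\in(0,1]$ and hyperplanes $H_n$, with unit
normals $u_n$, such that $K\cap B(x_n,r_n)\subseteq(H_n)_{r_n/n}$. Let
$\psi_n:U\to B(x_n,r_n)$ be given by Lemma~\ref{lem:copy}, and put
$f_n:=(\psi_n-x_n)/r_n$. Both $x_n$ and $\psi_n(K)$ lie in $(H_n)_{r_n/n}$, so
$\langle u_n,f_n\rangle\to0$ on $K$.

The maps $f_n$ are $1$-Lipschitz and bounded by $1$. Along a subsequence,
$f_n\to f$ uniformly on $U$ and $u_n\to u$. Hence
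\[
  K\subseteq\{y\in U:\langle u,f(y)\rangle=0\},
\]
and $f$ is locally injective by \eqref{eq:copy}. If $d\ge2$, then $f$ is
conformal by Lemma~\ref{lem:limit}. So $\langle u,f\rangle$ is real-analytic with
nowhere vanishing gradient, and its zero set is a real-analytic hypersurface. If
$d=1$, then $f$ has isolated zeros and $K$ is finite. It is then a single point,
since $\varphi_1$ is an injective contraction of $K$ into itself. In both cases
$K$ is not irreducible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $0<t<\dimH K$. It suffices to show that $\dimH(S\cap K)\ge t$. Let $c$ and
$a$ be as above and put $A:=12/(ac)$. Since $K$ is a finite union of sets of
diameter at most $c$, one such set $K_0\subseteq K$ has $\dimH K_0>t$. For all
small $\gamma$,
\begin{equation}\label{eq:net}
  \text{$K_0$ contains $M\ge\gamma^{-t}$ points at mutual distance at least
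  $A\gamma$.}
\end{equation}
Indeed, otherwise maximal separated sets would give covers of $K_0$ by fewer than
$\gamma^{-t}$ balls of radius $A\gamma$ for arbitrarily small $\gamma$, forcing
$\dimH K_0\le t$. Fix $\gamma\le a/8$ for which \eqref{eq:net} holds and Alice
has a winning strategy, and let her follow that strategy.
\medskip

\noindent$\bullet$ \emph{Bob always has $M$ separated replies.}
Suppose that Bob has played $B(x,r)$ with $x\in K$ and $r\le1$. Alice's slab is
contained in some $(H)_{\gamma r}$. By Proposition~\ref{prop:diffuse}, there is
$y\in K\cap B(x,r/2)$ with $\dist(y,H)\ge ar/2$. Map the points in \eqref{eq:net}
into $B(y,ar/4)$ by Lemma~\ref{lem:copy}. We obtain $M$ points of $K$ at mutual
distance at least
\[
  c\cdot\frac{ar}{4}\cdot A\gamma=3\gamma r.
\]
They lie in $B(x,3r/4)$, at distance at least $ar/4\ge2\gamma r$ from $H$. Since
$K\subseteq L$, the balls of radius $\gamma r$ around them are legal replies. Any
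two of these balls are at least $\gamma r$ apart.
\medskip

\noindent$\bullet$ \emph{The outcomes form a set of dimension at least $t$.}
Let Bob start with a fixed ball of radius $1$ centred on $K$, and use only these
replies. Each $\omega\in\{0,\dots,M-1\}^{\N}$ determines a play, whose balls
shrink to a point $x_\omega$. This point is in $K$ because the centres are, and
it is in $S$ because Alice wins. If $\omega$ and $\omega'$ first differ in the
$n$-th place, then $\|x_\omega-x_{\omega'}\|\ge\gamma^n$, and so
\[
  \Big|\sum_{j\ge1}\omega_jM^{-j}-\sum_{j\ge1}\omega_j'M^{-j}\Big|
  \le M^{1-n}\le M\gamma^{nt}\le M\|x_\omega-x_{\omega'}\|^t.
\]
Thus $x_\omega\mapsto\sum_j\omega_jM^{-j}$ is a $t$-H\"older map from a subset of
$S\cap K$ onto $[0,1]$. Such a map multiplies Hausdorff dimension by at most
$1/t$. Hence $\dimH(S\cap K)\ge t$.
\end{proof}

\section{Basic properties of uniformly expanding sequences}\label{sec:exp}

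Let $\{\tau_n\}$ be as in Theorem~\ref{thm:win}. By induction on $n$, every
$(m,n)$-cylinder is an open interval on which $F_{m,n}$ is $C^1$ and strictly
monotone. By the chain rule,
\begin{equation}\label{eq:exp}
  |F_{m,n}'|\ge\eta^{\lfloor(n-m)/N_0\rfloor}\qquad
  \text{on every $(m,n)$-cylinder.}
\end{equation}
A $(0,n)$-cylinder $I$ is called a \emph{cylinder of order $n$}, and we put
$\Lambda(I):=\inf_I|F_n'|\ge1$. Cylinders of different orders are regarded as
different, even if they agree as sets.

\begin{lemma}\label{lem:exp}
The following statements hold.
\begin{itemize}
\item[(i)] There is $D\ge1$ such that $|F_n'|\le D\Lambda(I)$ on every cylinder
$I$ of any order $n$.
\item[(ii)] For each $N\in\N$ there is $\ell>0$ such that $|F_{m,n}(J)|\ge\ell$
for every $(m,n)$-cylinder $J$ with $n-m\le N$.
\item[(iii)] Outside a countable set $\{z_0,z_1,\dots\}$, each point of $[0,1]$
lies in a cylinder of every order.
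\end{itemize}
\end{lemma}

\begin{proof}
(i) For $j<n$, the set $F_j(I)$ lies in a $(j,n)$-cylinder, so
$|F_j(I)|\le\eta^{-\lfloor(n-j)/N_0\rfloor}$ by \eqref{eq:exp}. Since $\log$ is
$1$-Lipschitz on $[1,\infty)$, the oscillation of $\log|F_n'|$ on $I$ is at most
\[
  C\sum_{j=0}^{n-1}|F_j(I)|^\kappa
  \le C\sum_{i\ge1}\eta^{-\kappa\lfloor i/N_0\rfloor}=:\log D.
\]

(ii) Under (A), only finitely many intervals $F_{m,n}(J)$ occur. Under (B), they
all equal $(0,1)$.

(iii) There are countably many cylinders, and $F_n$ is injective on each cylinder
of order $n$. Now use Definition~\ref{def:exp}\,(iii) and induction on $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:win}}\label{sec:win}

Fix $\gamma\in(0,1/3)$ and write $\pi(x):=x_1$. All of Alice's slabs will be
perpendicular to the first axis. Her basic tactic is to remove a median.

\begin{lemma}\label{lem:median}
Suppose that Bob has just played $B_i$, and let $0<w<\gamma^s|B_i|$. Given fewer
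than $2^s$ subsets of $\R$ of diameter at most $w$, Alice can ensure that
$\pi(B_{i+s})$ misses all of them.
\end{lemma}

\begin{proof}
Enlarge the sets to closed intervals of length $w$ and list them from left to
right. At each of her next $s$ turns, Alice may use a slab of width greater than
$w$. She covers a median of the intervals still on the list. The projection of
Bob's next ball is an interval, so it lies on one side of this median. She may
therefore cross off the median and everything on its other side. At most half of
the list remains, and after $s$ turns it is empty.
\end{proof}

\subsection{Alice's strategy}
We fix the following constants.
\begin{itemize}
\item $q$ is a multiple of $N_0$ with $\eta^{q/N_0}\ge\gamma^{-1}$.
\item $s\in\N$ satisfies $2^s>6qs+1$, and $N:=qs$.
\item $D$ and $\ell$ are given by Lemma~\ref{lem:exp} for this $N$.
\item $\rho:=\min\{|B_1|/2,\ \ell\gamma^s/D\}$ and $\delta:=\rho\gamma^{s+1}/2$.
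\end{itemize}
A cylinder $I$ has \emph{level} $k\ge0$ if
$\gamma^{-sk}\le\Lambda(I)<\gamma^{-s(k+1)}$. By \eqref{eq:exp}, passing to a
subcylinder of higher order does not decrease $\Lambda$, and raising the order by
$N$ multiplies $\Lambda$ by at least $\gamma^{-s}$. Therefore
\begin{equation}\label{eq:chain}
  \begin{gathered}
  \text{along the cylinders containing a given point, the level is}\\
  \text{non-decreasing in the order and takes each value at most $N$ times.}
  \end{gathered}
\end{equation}

For $k\ge0$, let $i_k$ be the first turn with $|B_{i_k}|\le\rho\gamma^{sk}$. By
the rules, $|B_{i_k}|>\rho\gamma^{sk+1}$, and hence $i_{k+1}\ge i_k+s$. Let $b_k$
be the centre of $B_{i_k}$, let $V_k:=\pi(B_{i_k})$, and let $\cC_k$ be the
family of cylinders of level $k$ that meet $V_k$. The \emph{targets of stage $k$}
are
\begin{itemize}
\item the point $z_k$ from Lemma~\ref{lem:exp}\,(iii);
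\item the two endpoints of each $I\in\cC_k$;
\item for each $I\in\cC_k$, of order $n$ say, the set
$\{u\in I:|F_n(u)-\pi(g_n(b_k))|\le\delta\}$.
\end{itemize}
By the mean value theorem, each target has diameter at most
$2\delta\gamma^{sk}<\gamma^s|B_{i_k}|$.

\begin{claim}\label{claim}
If $V_k$ misses the targets of all earlier stages, then $\#\cC_k\le2N$.
\end{claim}

We first deduce the theorem from the claim. If $V_k$ misses the earlier targets,
then stage $k$ has at most $6N+1<2^s$ targets. Alice applies
Lemma~\ref{lem:median} during the $s$ turns starting at $i_k$, so that $V_{k+1}$
misses these targets too. By induction she can do this for every $k$. At all
other turns she removes a slab through the centre of Bob's ball, which at least
halves its diameter. So in an infinite play every $i_k$ is reached, and the balls
shrink to a point $x\in[0,1]^d$ such that $x_1$ lies in no target.

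In particular, $x_1$ lies in a cylinder of each order $n$. Its level $k(n)$ tends
to infinity by \eqref{eq:chain}, and it belongs to $\cC_{k(n)}$ because
$x_1\in V_{k(n)}$. Hence $|F_n(x_1)-\pi(g_n(b_{k(n)}))|>\delta$, and
\[
  \|T_n\circ\dots\circ T_1(x)-g_n(x)\|\ge|F_n(x_1)-\pi(g_n(x))|
  >\delta-\|g_n(b_{k(n)})-g_n(x)\|.
\]
Since $b_{k(n)}\to x$ and $\cG$ is equicontinuous, the last term tends to zero.
Thus $x\in\tN(\cT,\cG)$, as required.

\subsection{Proof of Claim \ref{claim}}
By \eqref{eq:chain}, it is enough to show that every $I\in\cC_k$ contains one of
the two endpoints of $V_k$. Suppose that some $I\in\cC_k$, of order $n$, contains
neither. Then $I\subseteq V_k$, so
\begin{equation}\label{eq:small}
  |F_n(I)|\le D\Lambda(I)\,|V_k|<D\gamma^{-s(k+1)}\rho\gamma^{sk}\le\ell.
\end{equation}
Consider the cylinders of orders $1,\dots,n$ that contain $I$. By
\eqref{eq:chain}, those of level $k$ have orders $m+1,\dots,n$ for some $m\ge0$
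with $n-m\le N$. Let $J$ be the $(m,n)$-cylinder containing $F_m(I)$. We show
that $F_m(I)=J$.

This is trivial if $m=0$. Otherwise let $P\supseteq I$ be the cylinder of order
$m$, so that $F_m(I)=J\cap F_m(P)$. It has some level $j<k$ and meets
$V_k\subseteq V_j$, so its endpoints were targets of stage $j$. As $V_k$ misses
them, $I\subseteq V_k\subseteq P$. Consequently
\[
  F_m(I)=J\cap F_m(V_k)=J\cap F_m(P).
\]
Here $F_m(V_k)$ is compact and $F_m(P)$ is open. So $F_m(I)$ is a non-empty,
relatively closed and open subset of the interval $J$, and therefore equals $J$.

Lemma~\ref{lem:exp}\,(ii) now gives $|F_n(I)|=|F_{m,n}(J)|\ge\ell$, which
contradicts \eqref{eq:small}. This proves the claim and
Theorem~\ref{thm:win}.\qed

\begin{thebibliography}{99}

\bibitem{BBFKW} R. Broderick, Y. Bugeaud, L. Fishman, D. Kleinbock and B. Weiss,
\emph{Schmidt's game, fractals, and numbers normal to no base},
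Math. Res. Lett. \textbf{17} (2010).

\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss,
\emph{The set of badly approximable vectors is strongly $C^1$ incompressible},
Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012).

\bibitem{DFSU} T. Das, L. Fishman, D. Simmons and M. Urba\'nski,
\emph{Badly approximable vectors and fractals defined by conformal dynamical
systems}, Math. Res. Lett. \textbf{25} (2018).

\bibitem{DFSU2} T. Das, L. Fishman, D. Simmons and M. Urba\'nski,
\emph{Badly approximable points on self-affine sponges and the lower Assouad
dimension}, Ergodic Theory Dynam. Systems \textbf{39} (2019).

\bibitem{Dayan} Y. Dayan,
\emph{Diophantine approximations on random fractals}, arXiv:1807.05023.

\bibitem{Fal} K. J. Falconer,
\emph{Dimensions and measures of quasi self-similar sets},
Proc. Amer. Math. Soc. \textbf{106} (1989).

\bibitem{Farm} D. F\"arm,
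\emph{Simultaneously non-dense orbits under different expanding maps},
arXiv:0904.4365.

\bibitem{Fraser} J. M. Fraser,
\emph{Assouad type dimensions and homogeneity of fractals},
Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{Hartman} P. Hartman,
\emph{On isometries and on a theorem of Liouville}, Math. Z. \textbf{69} (1958).

\bibitem{HHL} Z.-N. Hu, J. Huang and B. Li,
\emph{Shrinking targets versus recurrence: a survey on the Hausdorff dimension
theory}, arXiv:2610.19546.

\bibitem{HLWY} J. Huang, B. Li, B. Wang and N. Yuan,
\emph{A winning approach to the intersections of twisted non-recurrent sets with
fractals}, arXiv:2512.07686.

\bibitem{Ji} H. Ji,
\emph{Schmidt games for nonautonomous Liverani--Saussol--Vaienti maps},
arXiv:2611.11758.

\bibitem{KW} D. Kleinbock and B. Weiss,
\emph{Badly approximable vectors on fractals},
Israel J. Math. \textbf{149} (2005).

\bibitem{KTV} S. Kristensen, R. Thorn and S. Velani,
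\emph{Diophantine approximation and badly approximable sets},
Adv. Math. \textbf{203} (2006).

\bibitem{LSZ} D. Lambert, D. Simmons and J. Zheng,
\emph{McMullen's game for equicontinuously-twisted badly approximable points in
continued fractions and beta expansions}, arXiv:2512.04236.

\bibitem{Mahler} K. Mahler,
\emph{Some suggestions for further research},
Bull. Austral. Math. Soc. \textbf{29} (1984).

\bibitem{Schmidt} W. M. Schmidt,
\emph{On badly approximable numbers and certain games},
Trans. Amer. Math. Soc. \textbf{123} (1966).

\bibitem{Urb} M. Urba\'nski,
\emph{Diophantine approximation and self-conformal measures},
J. Number Theory \textbf{110} (2005).

\end{thebibliography}
\end{document}
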